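\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cc}{{\bf c}}
\newcommand{\T}{{\mc T}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{Commuting SLEs on bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the conformally invariant ways of growing two or more commuting Schramm-Loewner Evolutions from the boundary of a compact bordered Riemann surface. The genus, the number of boundary components and the numbers of marked boundary and interior points are arbitrary. The drifts are not assumed to be smooth, continuous or locally bounded. We show that such systems correspond to positive smooth solutions of null-vector equations, and that the only parameters in these equations are the $\kappa$'s, which must be equal or dual, and one weight for each marked point. This settles the multiply connected classification left open by Dub\'edat.
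\end{abstract}

Boundary conditions in a critical planar model can force several macroscopic interfaces, and the law of these interfaces cannot depend on the order in which they are explored. For one interface in a simply connected domain with two marked points, Schramm \cite{S} showed that conformal invariance and the domain Markov property leave a single parameter $\kappa$. As soon as there are moduli, these two principles leave room for a drift, which is an arbitrary function on moduli space.

Dub\'edat \cite{D07} found that most of this freedom disappears when two curves have to commute. His classification (Section 7 there) concerns a simply connected domain with marked boundary points, and drifts that are assumed smooth. The two parameters must be equal or dual, and the drifts are logarithmic derivatives of a partition function, which solves linear equations of a prescribed form. For multiply connected domains he reduces the question to a functional equation for a cocycle, gives some solutions, and leaves the classification open (Section 9.4).

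The goal of this article is to remove both restrictions, the one on topology and the one on regularity. We work on any compact bordered Riemann surface, with any marked points, and the curves may start from different boundary components. We assume only that the laws are conformally invariant, Markov, locally equivalent to $\SLE_{\kappa_i}$, and that they commute. The conclusion (Theorem \ref{main}) is that $\kappa_i\in\{\kappa_1,16/\kappa_1\}$ and that the system comes from a positive smooth partition function, unique up to a constant. This function solves the null-vector equations of Conformal Field Theory, with a real weight at each marked boundary point and a complex weight at each marked interior point. Holes and handles bring no further parameter into the equations. Conversely, every such function defines a system. An example shows that local equivalence cannot be weakened to one-sided absolute continuity.

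The chordal theory was developed further in \cite{BBK,Gr,KP}, and the radial theory in \cite{KWW,Zh}. In the disc, the solution spaces of the resulting equations were studied by Flores and Kleban \cite{FK}, and have recently been determined by Huang and Wu \cite{HW} and by Chen, Huang and Wu \cite{CHW}. For other topologies, particular partition functions have been constructed, see \cite{Law09,Z15,D15,AB}. All derivations of the equations from commutation that we know assume differentiable drifts, so the regularity statement appears to be new already in the disc. Hypoellipticity has been used to prove that a given partition function or martingale observable is smooth \cite{D15,PW,KV}. We use it as well, but here the partition function has to be constructed first.

The proof has two main steps. The first shows that growing one curve averages the drift of the other, enough to make it locally square integrable. This is in the spirit of Steinhaus-type regularity arguments for functional equations \cite{J}. The commutation relations then make sense for distributions. The second step solves them, in the language of Virasoro uniformization \cite{Ko,BS,ADKP}, which has been applied to SLE in \cite{FrK,D15}. Commutation with a second curve forces the Virasoro relations at the first one. What remains is a character of a Lie algebra of global vector fields, and it vanishes on commutators. This last idea goes back to \cite{ADKP}, and is used in \cite{LSW,D07} for the disc.

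We first fix notations, define commuting systems, and construct them from partition functions. We then prove square integrability, derive the infinitesimal relations, integrate them, and prove smoothness. The last section states the classification and discusses its hypotheses.

\section{Introduction and notations}

\subsection{Configurations}

Fix a compact connected oriented surface with non-empty boundary, carrying distinct marked points. There are $m\geq 2$ \emph{growth points} $x_1,\dots,x_m$ on the boundary. There are also finitely many (possibly no) \emph{spectators}, $z_j$ on the boundary and $w_j$ in the interior. A \emph{configuration} $p$ is a marked bordered Riemann surface $\Sigma$ with an isotopy class of identifications with this model. Configurations modulo conformal equivalence form the Teichm\"uller space $\T$. On the Schottky double $\widehat\Sigma$, we consider the divisors ${\sf x}=\sum x_i$ and ${\sf z}=\sum z_j+\sum(w_j+\overline w_j)$.

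A \emph{chart} at $x_i$ is a conformal map $\varphi_i$ from a neighbourhood of $x_i$ onto a neighbourhood of $0$ in $\overline\H$, with $\varphi_i(x_i)=0$. A \emph{cell} at $x_i$ is the preimage of a closed half-disc centred at $0$ and contained in the range of a chart; it must contain no other marked point. A \emph{framed} configuration $\hat p$ has a chart at each growth point, and the $1$-jet of a local coordinate at each spectator. At $w_j$ we also keep a determination of the argument of this jet. The group $\Lambda=\prod_{z_j}\R\times\prod_{w_j}\C$ rescales the jets at the spectators.

Keeping only the $k$-jets of the charts, $k\geq 1$, gives a contractible smooth manifold $\T_k$. A function, or a distribution, of the framed configuration will always mean one that is pulled back from some $\T_k$. If there are at least three boundary spectators, $\T$ is a manifold and $\T_1\to\T$ is a trivial principal bundle for the rescalings at all marked points.

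A continuous function $W$ with $W_0=0$ drives the chordal Loewner chain $\partial_sg_s=2/(g_s-W_s)$. We transport it to $\Sigma$ by $\varphi_i$, until it leaves a cell. Removing the hull at time $s$ gives a framed configuration $\hat p_s$, with chart $g_s\circ\varphi_i-W_s$ at the new growth point; the rest of the frame is unchanged. When two chains grow in disjoint cells, each in its own chart and its own time, we write $\hat p_{s,t}$.

These surfaces are obtained by regluing a half-disc along a fixed half-annulus. Their class in $\T_k$ depends smoothly on the initial surface, on the gluing map and on $W_s$. In particular, for given cells it stays in a compact subset of $\T_k$.

For $\kappa>0$, set
$$\alpha_\kappa=\frac{6-\kappa}{2\kappa},\qquad \cc_\kappa=(3\kappa-8)\alpha_\kappa=13-\frac32\Big(\kappa+\frac{16}\kappa\Big).$$
Thus $\cc_\kappa=\cc_{\tilde\kappa}$ iff $\tilde\kappa\in\{\kappa,16/\kappa\}$. We fix $\kappa_1,\dots,\kappa_m>0$ and write $\alpha_i=\alpha_{\kappa_i}$. Under $\Q$, the driving functions $W^i$ are independent Brownian motions with speeds $\kappa_i$.

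Suppose that $W^i$ has speed $\kappa_i$ and drift $\kappa_ib_s$, and replace $\varphi_i$ by $h\circ\varphi_i$. By \cite[Section 5]{LSW}, after the time change $\int h_s'(0)^2ds$ the new driving function has speed $\kappa_i$ and drift $\kappa_i\tilde b_s$, where
\begin{equation}\label{change}
\tilde b_s=\frac{b_s}{h_s'(0)}-\alpha_i\frac{h_s''(0)}{h_s'(0)^2}
\end{equation}
and $h_s$ is the transition map between the two charts of the slit surface. We call a function $\beta$ of $\hat p$ \emph{covariant at $x_i$} if it is $\Lambda$-invariant, does not depend on the charts $\varphi_j$, $j\neq i$, and transforms by (\ref{change}) when $\varphi_i$ is changed.

\subsection{Virasoro uniformization}

Let $v(u)\partial_u$ be a real Laurent polynomial vector field. Replacing $\varphi_i$ by $\varphi_i+\eps v(\varphi_i)$ on a half-annulus and regluing deforms $\hat p$. The derivative at $\eps=0$ is a derivation $L^i(v)$. We set
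$$L^i_n=L^i(-u^{n+1}\partial_u),\qquad X_i=L^i_{-1},\qquad Y_i=-2L^i_{-2},\qquad G_i=\frac{\kappa_i}2X_i^2+Y_i.$$
The operator $L_n^i$ takes functions on $\T_k$ to functions on $\T_{k+|n|}$, and annihilates them if $n\geq k$. So $L^i(v)$ is defined for formal Laurent series. Being a first-order operator with smooth coefficients, it also acts on distributions. We use the following standard facts (\cite{Ko,BS,ADKP}; see \cite[Section 2.4]{D15} for bordered surfaces).

\begin{itemize}
\item[(V1)] $[L^i_n,L^j_l]=\delta_{ij}(n-l)L^i_{n+l}$, and these operators commute with $\Lambda$.
\item[(V2)] For each single $i$, the $L^i_n$, $n\in\mathbb Z$, span the tangent space to $\T_k$ at every framed configuration.
\item[(V3)] The tangent vector $\sum_iL^i(v_i)$ to $\T_k$ is zero iff there is a real meromorphic vector field $\xi$ on $\widehat\Sigma$, holomorphic off ${\sf x}$ and vanishing on $2{\sf z}$, whose expansion $\xi_i$ in the chart $\varphi_i$ equals $v_i$ modulo $u^{k+1}$ for all $i$. The same holds for $\T$, with ${\sf z}$ in place of $2{\sf z}$ and $k=0$. If $\xi$ vanishes only on ${\sf z}$, then $\sum_iL^i(\xi_i)$ is tangent to the orbit of $\Lambda$.
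\end{itemize}
Here (V2) and (V3) are the \v Cech description of the tangent space as the real part of $H^1(\widehat\Sigma,{\sf T}(-2{\sf z}-(k+1){\sf x}))$, where ${\sf T}$ is the tangent sheaf.

If $W^i$ is a semimartingale of speed $\kappa_i$ and $F$ is smooth, It\^o's formula reads
\begin{equation}\label{ito}
dF(\hat p_s)=X_iF(\hat p_s)\,dW^i_s+G_iF(\hat p_s)\,ds.
\end{equation}
A function $\beta$ covariant at $x_i$ satisfies
\begin{equation}\label{cov}
L^i_0\beta=\beta,\qquad L_1^i\beta=2\alpha_i,\qquad L^i_n\beta=0\ \ (n\geq2),\qquad L^j_n\beta=0\ \ (j\neq i,\ n\geq 0).
\end{equation}

Let $H$ be the boundary Poisson kernel of $\Sigma$ (the double normal derivative of the Dirichlet Green function), read in the charts and normalized to be $(u-u')^{-2}$ in $\H$. Define a smooth function $S_i$ on $\T_3$ by
$$H(u,u')=(u-u')^{-2}+\tfrac16S_i+o(1)\qquad\text{as $u,u'\to0$ in the chart $\varphi_i$.}$$
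In a simply connected domain, $S_i$ is the Schwarzian derivative of the uniformizing map; in the notation of \cite{D07}, $S=-6\Gamma$. It is a projective connection, so $L^i_0S_i=2S_i$, $L_2^iS_i=6$, and $L^i_nS_i=0$ for the other $n\geq1$. It depends neither on $x_j$ nor on $\varphi_j$ for $j\ne i$. By Hadamard's formula, removing a hull of half-plane capacity $2\eps$ at $x_i$ changes $H(u,u')$ by $-2\eps H(u,x_i)H(x_i,u')+o(\eps)$. Hence
\begin{equation}\label{had}
X_iS_j=0,\qquad Y_iS_j=-12H(x_i,x_j)^2=Y_jS_i\qquad(i\neq j).
\end{equation}

\section{The commutation framework}

If a hull $K$ lies inside a cell $N$, then $N\setminus K$ is a cell of the slit configuration, by the Riemann mapping theorem. The following definition is that of \cite{D07,KWW}, with the assumption on the form of the drift replaced by (iii).

\begin{Def}\label{def}
For each configuration $p$, each $i$ and each cell $N$ at $x_i$, let $\P^i_{p,N}$ be a law on Loewner chains started at $x_i$, stopped on leaving $N$, and considered up to time change. Assume that these laws are consistent as $N$ varies. The family is \emph{admissible} if:
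\begin{enumerate}
\item It is invariant under equivalences of configurations. Along smooth families of framed configurations, the law of the driving function is a Borel function of the parameter.
\item Given the chain up to a time $s$ before it leaves $N$, its continuation has law $\P^i_{p_s,N\setminus K_s}$.
\item Up to the exit from $N$, the law of the driving function in a chart is equivalent to its law under $\Q$.
\end{enumerate}
It is \emph{commuting} if moreover:
\begin{enumerate}
\item[(iv)] Let $i\neq j$. Take disjoint cells at $x_i,x_j$, and for each of the two chains a stopping time of its own filtration, not exceeding the exit time. Growing chain $i$, and then chain $j$ in the slit configuration, gives the same joint law as growing them in the opposite order.
\end{enumerate}
\end{Def}

\begin{Def}
Assume that all $\cc_{\kappa_i}$ have the same value $\cc$. A \emph{partition function} is a positive smooth function $\Psi$ on $\T_1$ such that:
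\begin{enumerate}
\item Multiplying the coordinate at a marked point by $a$ multiplies $\Psi$ by $a^{-\alpha_i}$ at $x_i$, by $a^{-\Delta_j}$ at $z_j$, and by $\exp(-{\rm Re}(\mu_j\log a))$ at $w_j$, for some constants $\Delta_j\in\R$, $\mu_j\in\C$.
\item For $i=1,\dots,m$,
\begin{equation}\label{null}
\Big(\frac{\kappa_i}2(L^i_{-1})^2-2L^i_{-2}-\frac\cc6S_i\Big)\Psi=0.
\end{equation}
\end{enumerate}
\end{Def}

For instance, $\Psi=1$ is a partition function on every surface when all $\kappa_i=6$. In $\H$, with boundary spectators (one of them at infinity) and the charts $z-x_i$, the operator in (\ref{null}) is the familiar
$$\frac{\kappa_i}2\partial_{x_i}^2+\sum_{j\neq i}\Big(\frac{2\partial_{x_j}}{x_j-x_i}-\frac{2\alpha_j}{(x_j-x_i)^2}\Big)+\sum_j\Big(\frac{2\partial_{z_j}}{z_j-x_i}-\frac{2\Delta_j}{(z_j-x_i)^2}\Big).$$

The passage from partition functions to commuting families is the easy direction, and follows known lines \cite{D07,Law09,Z15}.

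\begin{Prop}\label{converse}
Let $\Psi$ be a partition function. Then, for the chain growing at $x_i$,
\begin{equation}\label{mart}
R^i_s=\frac{\Psi(\hat p_s)}{\Psi(\hat p)}\exp\Big(-\frac\cc6\int_0^sS_i(\hat p_u)du\Big)
\end{equation}
is a bounded $\Q$-martingale up to the exit from a cell. The Girsanov transforms of $\Q$ by the $R^i$ form a commuting family, in which $W^i$ has drift $\kappa_iX_i\log\Psi$.
\end{Prop}

\begin{proof}
By (\ref{ito}) and (\ref{null}), $R^i$ is a local martingale. By compactness it is bounded above and below, which gives (iii). The function $X_i\log\Psi$ is covariant at $x_i$ and bounded up to the exit time. So (\ref{change}) and uniqueness in law show that the law of the chain does not depend on the chart. This gives (i) and consistency, and (ii) holds because $R^i$ is multiplicative.

For (iv), take $(i,j)=(1,2)$ and compare the densities of the two procedures with respect to $\Q$. The factors $\Psi$ are the same. The exponential factors are the same as well, because by (\ref{ito}) and (\ref{had})
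$$\int_0^s\big(S_1(\hat p_{u,t})-S_1(\hat p_{u,0})\big)du=-12\int_0^s\!\!\int_0^tH(x_1,x_2)^2(\hat p_{u,v})\,dv\,du=\int_0^t\big(S_2(\hat p_{s,v})-S_2(\hat p_{0,v})\big)dv.$$
\end{proof}

\section{Square integrability of the drifts}\label{sL2}

In Sections \ref{sL2}, \ref{sinf} and \ref{ssmooth} we consider an admissible family, and we assume that there are at least three boundary spectators. This assumption is removed in Section \ref{sclass}.

\subsection{Drifts and reference diffusions}

Choose a positive smooth function $\lambda_i$ on $\T_1$ that is divided by $a$ when $\varphi_i$ is multiplied by $a$, and is invariant under the other rescalings. Choose also a smooth function $\beta^0_i$ covariant at $x_i$, for instance $\alpha_iX_i\log\lambda_i$. Any other function covariant at $x_i$ is then $\beta_i^0+\lambda_if$, with $f$ a function on $\T$.

\begin{Lem}\label{drift}
There is a Borel function $f_i$ on $\T$ such that, with $\beta_i=\beta_i^0+\lambda_if_i$ and $a_i=\kappa_i\beta_i^2/2$, the density process of $\P^i$ with respect to $\Q$ is
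$$\exp\Big(\int_0^s\beta_i(\hat p_u)dW^i_u-\int_0^sa_i(\hat p_u)du\Big).$$
The last integral is a.s.\ finite up to the exit from any cell.
\end{Lem}

\begin{proof}
By (iii) and martingale representation, the density is the stochastic exponential of $\int b\,dW^i$, with $b$ predictable and $\int b^2<\infty$ a.s. Along a smooth family, $b$ can be chosen jointly measurable in the parameter \cite{SY}.

Call $\hat p$ good if a.s.\ $s^{-1}\int_0^s|b_u-\beta|du\to0$ as $s\to 0$, for some number $\beta$. By Blumenthal's law this number is deterministic, and we denote it by $\beta_i(\hat p)$. In (\ref{change}) the coefficients are continuous and the time change is $C^1$. So goodness depends only on $p$, and $\beta_i$ is covariant on the good set, which is Borel. Elsewhere, set $\beta_i=\beta_i^0$.

By Lebesgue's differentiation theorem and Fubini's theorem, almost every fixed $s$ is a.s.\ a Lebesgue point of $b$. By (ii), for such $s$ the configuration $\hat p_s$ is a.s.\ good, and $b_s=\beta_i(\hat p_s)$.
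\end{proof}

Let $\Q^0$ be the law under which $W^i$ has the smooth drift $\kappa_i\beta^0_i$. For $F$ smooth on $\T$, it follows from (V1) and (\ref{cov}) that $X_iF$ and $(G_i+\kappa_i\beta_i^0X_i)F$ are annihilated by all $L^j_n$, $n\geq 1$, and have weights $1$ and $2$ at $x_i$ and weight $0$ elsewhere. Hence
$$X_iF=\lambda_i{\mc X}_iF,\qquad (G_i+\kappa_i\beta_i^0X_i)F=\lambda_i^2{\mc A}_iF,\qquad {\mc A}_i=\frac{\kappa_i}2{\mc X}_i^2+{\mc Y}_i,$$
for smooth vector fields ${\mc X}_i,{\mc Y}_i$ on $\T$. Under $\Q^0$, and in the time $\int\lambda_i^2ds$, the process $p_s$ is the diffusion $Z$ with generator ${\mc A}_i$. We drop the index $i$ when no confusion can arise.

On functions on $\T$, $X$ and $Y$ act as combinations of ${\mc X}$ and ${\mc Y}$. By induction, each $L_{-n}$, $n\geq 1$, acts as a combination of iterated brackets of ${\mc X}$ and ${\mc Y}$. So by (V2) these fields satisfy H\"ormander's condition, and ${\mc A}+q$ is hypoelliptic for every smooth $q$ \cite{Ho}.

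Moreover, ${\mc X}$ and ${\mc Y}$ are everywhere linearly independent. Otherwise (V3) would give a nonzero vector field on $\widehat\Sigma$ with at most one simple pole and at least four zeros, whereas $\deg{\sf T}\leq2$. So near each point there is a smooth function ${\sf t}$ with ${\mc X}{\sf t}=0$ and ${\mc Y}{\sf t}>0$. Along $Z$, it increases at a rate bounded from below.

\begin{Lem}\label{green}
Every point of $\T$ has arbitrarily small neighbourhoods $O$ with the following properties. The exit time $\zeta$ of $Z$ from $O$ is bounded, and if ${\mc G}k(p)=\E_p\int_0^\zeta k(Z_s)ds$, then:
\begin{enumerate}
\item ${\mc G}$ has a kernel with respect to Lebesgue measure. It is bounded on $L^1(O)$, and ${\mc A}{\mc G}k=-k$ for $k\in L^1(O)$.
\item If ${\mc K}\subset O$ is compact and the functions $0\leq k_R\leq1$ decrease pointwise to $0$, then ${\mc G}(k_R\ind_{\mc K})\to0$ uniformly on ${\mc K}$.
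\item If $k\geq0$ and ${\mc G}k<\infty$ a.e., then $k\in L^1_\loc(O)$.
\item If $q$ is smooth, $k\geq0$ is Borel, and $F(p)=\E_p(\exp(\int_0^\zeta q(Z_s)ds)k(Z_\zeta))$ is locally integrable, then $({\mc A}+q)F=0$ in $O$ in the sense of distributions.
\end{enumerate}
\end{Lem}

\begin{proof}
We use the following results of Bony \cite[Sections 5, 6]{Bo}. Consider a H\"ormander operator whose principal part vanishes nowhere, such that it and its adjoint have negative zeroth-order coefficients. There is a basis of open sets, depending only on the principal part, in which the Dirichlet problem with continuous data is solvable for both operators. In such a set there is a Green function $\gamma(p,p')\geq0$, smooth off the diagonal, and its transpose is the Green function of the adjoint.

The sign condition holds locally for ${\mc A}+q$ after conjugation by $\exp(M{\sf t})$ with $M$ large. So these results apply here. By It\^o's formula, $\gamma$ is the kernel of ${\mc G}$. Since ${\mc G}^*1$ is bounded, (i) follows.

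For (ii), the monotonicity of ${\sf t}$ shows that $Z$ spends a time $O(\eps)$ in a ball of radius $\eps$. Outside the $\eps$-neighbourhood of the diagonal, $\gamma$ is bounded on ${\mc K}\times{\mc K}$, and $\int_{\mc K} k_R\to0$.

For (iii), fix $p'$. Test functions $\rho$ satisfy $\rho(p')=-\int\gamma(p,p'){\mc A}^*\rho(p)dp$, so $\gamma(p,p')>0$ for some $p\neq p'$. Then $\gamma$ is bounded below near $(p,p')$, and $k$ is integrable near $p'$.

Finally, (iv) holds for continuous $k$, as $F$ is then the solution of the Dirichlet problem. It extends by a monotone class argument and monotone convergence.
\end{proof}

We record one more consequence of the monotonicity of ${\sf t}$. Take a smooth family of framed configurations indexed by $p$ near $p_*$. Let $r>0$ be small and $T>0$.
\begin{equation}\label{exit}
\parbox{0.85\textwidth}{If $O\ni p_*$ is small enough and $p\in O$, then $p_s$ leaves $O$ before the time $T\wedge\inf\{s:|W_s|=r/2\}$.}
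\end{equation}
Indeed, the exit time from $O$ is uniformly small. At a small time with $W_s=\pm r/2$, the point $p_s$ is close to the configuration obtained from $p_*$ by moving the growth point to $\varphi^{-1}(\pm r/2)$. This configuration differs from $p_*$, since ${\mc X}\neq0$.

\subsection{The averaging argument}

From now on the family is commuting. Consider the chains at $x_1$ and $x_2$, and let
$$\tau_i=r^2\wedge\inf\{s:|W^i_s|=r\}.$$
Up to time $\tau_i$ the hull has radius at most $4r$ in the chart \cite[Section 4.1]{Law}. So for $r$ small the hulls stay in disjoint cells. For $s\leq\tau_1$, $t\leq\tau_2$, set
$$A^1(s,t)=\int_0^s\beta_1(\hat p_{u,t})dW^1_u-\int_0^sa_1(\hat p_{u,t})du,\qquad A^2(s,t)=\int_0^t\beta_2(\hat p_{s,v})dW^2_v-\int_0^ta_2(\hat p_{s,v})dv.$$
By Lemma \ref{drift}, commutation says that for fixed times $s,t$, stopped at $\tau_1,\tau_2$,
\begin{equation}\label{comm}
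A^1(s,0)+A^2(s,t)=A^2(0,t)+A^1(s,t)\qquad\text{$\Q$-a.s.}
\end{equation}

\begin{Prop}\label{L2}
For a commuting family, $f_i\in L^2_\loc(\T)$ for all $i$.
\end{Prop}

\begin{proof}
We treat $f_1$ near a point $p_*$. Let $O_1,O_2$ be neighbourhoods of $p_*$ given by Lemma \ref{green} for ${\mc A}_1,{\mc A}_2$, with Green operators ${\mc G}_1,{\mc G}_2$. Choose a smooth family of framed configurations over a small compact neighbourhood of $p_*$. Take $r$ so small that $p_{s,t}$ stays in a compact set ${\mc K}\subset O_1\cap O_2$ for $s\leq\tau_1$, $t\leq\tau_2$.

On these states $\lambda_i^{\pm1}$ and $\beta_i^0$ are bounded. So for either chain, given any past of the two chains, the densities between $\Q$ and $\Q^0$ are bounded in $L^2$ by a constant. Choose $T<r^2/2$ such that
$$\Q\Big(\sup_{[0,2T]}|W^i|\geq r/2\Big)\leq\frac1{32},\qquad i=1,2.$$
Let $\vartheta,\vartheta'$ be uniform on $[T,2T]$, independent of each other and of the chains. Let $({\mc F}_s)$ be the filtration of $W^1$, and
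$$\tau=T\wedge\inf\{s:|W^1_s|=r/2\},\qquad A_s=A^1(s,0),\qquad F=A_{\vartheta\wedge\tau_1}.$$
Fix a starting point in the family.

\medskip
\emph{Step 1: bounds at generic configurations.} Let $k^i_R(p)$ be the probability that $\int f_i(Z_s)^2ds$ exceeds $R$ before the diffusion with generator ${\mc A}_i$, started at $p$, leaves $O_i$. Then $k^i_R\downarrow0$ pointwise as $R\to\infty$. Indeed, by Lemma \ref{drift} the integral is finite until the chain leaves a cell. With cells of a fixed size over $\overline O_i$, this lasts a time bounded below with probability at least $1/2$. By the strong Markov property, finitely many such stages cover the exit time from $O_i$.

Fix $s$ and work on $\{s\leq\tau\}$. We apply the Cauchy-Schwarz inequality twice, to pass to $\Q^0$ for the first chain and then for the second one:
\begin{align*}
\Q\Big(\vartheta'<\tau_2,\ \int_s^{\tau_1}(\lambda_1f_1)^2(\hat p_{u,\vartheta'})du>R\ \Big|\ {\mc F}_s\Big)
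&\leq C\,\E\Big(k^1_R(p_{s,\vartheta'})^{1/2}\ind_{\vartheta'<\tau_2}\Big|{\mc F}_s\Big)\\
&\leq C'\Big(T^{-1}\sup_{\mc K}{\mc G}_2(k^1_R\ind_{\mc K})\Big)^{1/2}.
\end{align*}
In the same way, since $s\leq T\leq\vartheta$,
$$\Q\Big(\vartheta<\tau_1,\ \int_0^{\tau_2}(\lambda_2f_2)^2(\hat p_{\vartheta,v})dv>R\ \Big|\ {\mc F}_s\Big)\leq C'\Big(T^{-1}\sup_{\mc K}{\mc G}_1(k^2_R\ind_{\mc K})\Big)^{1/2}.$$
Both bounds are deterministic, independent of $s$, and tend to $0$ by Lemma \ref{green}(ii). A stochastic integral whose bracket is bounded with high probability is itself bounded with high probability. Hence there is a constant $\ell>0$, independent of $s$, such that on $\{s\leq\tau\}$ the event
\begin{equation}\label{event}
\vartheta<\tau_1,\qquad\vartheta'<\tau_2,\qquad|A^1(\vartheta,\vartheta')-A^1(s,\vartheta')|\leq\ell/4,\qquad|A^2(\vartheta,\vartheta')|\leq\ell/4
\end{equation}
has probability at least $7/8$ given ${\mc F}_s$.

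\medskip
\emph{Step 2: concentration at every configuration.} Subtract (\ref{comm}) at $(s,\vartheta')$ from (\ref{comm}) at $(\vartheta,\vartheta')$. On the event (\ref{event}) we get
$$F-\big(A_s+A^2(s,\vartheta')\big)=\big(A^1(\vartheta,\vartheta')-A^1(s,\vartheta')\big)-A^2(\vartheta,\vartheta')\in[-\ell/2,\ell/2].$$
We have no bound on $A^2(s,\vartheta')$. But given ${\mc F}_s$ it is a function of $(W^2,\vartheta')$, so it is independent of $F$. By Fubini's theorem, the conditional law of $F$ given ${\mc F}_s$ therefore gives mass at least $7/8$ to some closed interval of length $\ell$.

For $y\in\R$, consider the martingale $M_s(y)=\Q(F<y|{\mc F}_s)$. It is continuous, since the filtration is Brownian. We have shown that
\begin{equation}\label{gap}
M_s(y)<3/4\quad\Longrightarrow\quad M_s(y-\ell)\leq1/8.
\end{equation}
For fixed $y$, this holds a.s.\ for all rational $s\leq\tau$, hence for all $s\leq\tau$.

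\medskip
\emph{Step 3: exponential tails.} Choose $y_0$ with $M_0(y_0)<1/2$. Let $y_j=y_0-j\ell$ and $\sigma_j=\inf\{s\leq\tau:M_s(y_j)\geq1/2\}$. The $\sigma_j$ are nondecreasing in $j$. If $\sigma_j<\infty$, then $M_{\sigma_j}(y_j)=1/2$, so $M_{\sigma_j}(y_{j+1})\leq1/8$ by (\ref{gap}). By the maximal inequality, $\sigma_{j+1}<\infty$ with conditional probability at most $1/4$. Thus $\Q(\sigma_j<\infty)\leq4^{-j}$.

On the other hand, $\E(\exp(F-A_s)|{\mc F}_s)\leq1$ on $\{s\leq\tau\}$. By Markov's inequality and continuity, $A_s<y_j-\log2$ implies $M_s(y_j)\geq1/2$. Therefore
$$\Q(A_\tau<y_j-\log2)\leq4^{-j}.$$
Write $A=N-\langle N\rangle/2$ with $N=\int\beta_1dW^1$. Then $\exp(A/2+\langle N\rangle/8)$ is the stochastic exponential of $N/2$, so $A_\tau/2+\langle N\rangle_\tau/8$ has an exponential upper tail. It follows that $\langle N\rangle_\tau=\kappa_1\int_0^\tau\beta_1^2ds$ has an exponential tail under $\Q$. By Cauchy-Schwarz, $\int_0^\tau(\lambda_1f_1)^2ds$ is integrable under $\Q^0$.

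This holds for every starting point in the family, with the same $r$ and $T$. By (\ref{exit}), ${\mc G}(f_1^2)<\infty$ everywhere for a small enough neighbourhood $O$ of $p_*$. Lemma \ref{green}(iii) concludes the proof.
\end{proof}

\section{Commutation of infinitesimal generators}\label{sinf}

By Proposition \ref{L2}, $\beta_i$ and $a_i$ are distributions on $\T_2$. We can now differentiate (\ref{comm}).

\begin{Prop}\label{inf}
For a commuting family and $i\neq j$, in the sense of distributions,
\begin{equation}\label{rel}
X_i\beta_j=X_j\beta_i,\qquad G_i\beta_j=-X_ja_i,\qquad G_ia_j=G_ja_i.
\end{equation}
\end{Prop}

For smooth drifts, these relations say that the generators $G_i+\kappa_i\beta_iX_i$ commute. The right-hand side of the commutation relation of \cite{D07} is absent, because each chain is timed in its own chart.

\begin{proof}
Take $(i,j)=(1,2)$. Choose a smooth family of framed configurations $\hat p(y)$ whose $4$-jets $y$ parametrize an open set $\Omega\subset\T_4$, and a test function $\rho$ on $\Omega$. Use the same driving functions for all $y$, and stop them at $\tau_1,\tau_2$.

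For $r$ small, the map sending $y$ to the $4$-jet of $\hat p(y)_{s,t}$ is close to the identity in $C^\infty$ near the support of $\rho$. So the image $\rho_{s,t}$ of $\rho(y)dy$ under this map is a continuous adapted process, with values in a bounded set of smooth compactly supported densities on $\Omega$. For a distribution $F$, let $\langle F\rangle_{s,t}$ be its pairing with $\rho_{s,t}$. This is bounded and continuous in $(s,t)$.

If $F$ is smooth on $\T_2$, then (\ref{ito}) gives
$$\langle F\rangle_{s,t}-\langle F\rangle_{s,0}=\int_0^t\langle X_2F\rangle_{s,v}dW^2_v+\int_0^t\langle G_2F\rangle_{s,v}dv,$$
and similarly in the variable $s$. These formulae extend to distributions on $\T_2$ by approximation, since convergence of distributions is uniform on bounded sets of test densities.

Now integrate (\ref{comm}) against $\rho(y)dy$. The stochastic Fubini theorem applies because $\beta_i\in L^2_\loc$. Applying the previous formulae, we find that $A^1(s,t)-A^1(s,0)$ integrates to
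$$\int_0^s\Big(\int_0^t\langle X_2\beta_1\rangle dW^2_v+\langle G_2\beta_1\rangle dv\Big)dW^1_u-\int_0^s\Big(\int_0^t\langle X_2a_1\rangle dW^2_v+\langle G_2a_1\rangle dv\Big)du.$$
By (\ref{comm}), this equals the same expression with the roles of the two chains exchanged. Multiply the equality successively by $W^1_sW^2_t$, $W^1_s$, $W^2_t$ and $1$. Take expectations, divide by $st$, and let $s,t\to0$. By It\^o's isometry, this isolates the coefficients at $(0,0)$ of $dW^1dW^2$, $dW^1dv$, $du\,dW^2$ and $du\,dv$ respectively. The result is (\ref{rel}), tested against $\rho$.
\end{proof}

\section{Integrability conditions}

In this section there is no assumption on the number of spectators. We recast (\ref{rel}) as a linear problem, and solve it.

\begin{Def}\label{cocdef}
A \emph{cocycle} with charges $\cc_1,\dots,\cc_m\in\R$ is a collection of $\Lambda$-invariant distributions $\theta^i_n$, $n\geq-2$, such that $\theta^i_0$ is constant, $\theta^i_n=0$ for $n\geq1$, and
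\begin{equation}\label{coc}
L^i_n\theta^j_l-L^j_l\theta^i_n=\delta_{ij}\Big((n-l)\theta^i_{n+l}+\cc_i\frac{n^3-n}{12}\delta_{n+l,0}\Big)
\end{equation}
for all $n,l\geq-2$, except that nothing is required when $i=j$ and $n,l<0$.
\end{Def}

Cocycles form a vector space, and the charges are linear. By (\ref{had}) and the transformation rule of $S_i$, there is a smooth cocycle $\sigma$ with all charges equal to $1$:
$$\sigma^i_{-2}=S_i/12,\qquad\sigma^i_n=0\quad(n\geq-1).$$

\begin{Lem}\label{tococ}
Let $\beta_i\in L^2_\loc$ be covariant at $x_i$, and assume (\ref{rel}). Then
$$\theta^i_0=\alpha_i,\qquad\theta^i_{-1}=\beta_i,\qquad\theta^i_{-2}=\frac{\kappa_i}4(\beta_i^2+X_i\beta_i)$$
define a cocycle with charges $\cc_{\kappa_i}$.
\end{Lem}

\begin{proof}
The function $\beta_i$ is smooth in the directions $L_n^j$, $n\geq0$, so the chain rule applies to $\beta_i^2$ in these directions. For $i=j$ (we drop the index), (\ref{cov}) and (V1) give
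$$L_0\theta_{-2}=2\theta_{-2},\qquad L_1\theta_{-2}=\frac\kappa4(4\alpha+2)\beta=3\beta,\qquad L_2\theta_{-2}=\frac{3\kappa}2\alpha=4\alpha+\frac{\cc_\kappa}2,$$
and $L_n\theta_{-2}=0$ for $n\geq3$. Together with (\ref{cov}), these are the required identities.

For $i\neq j$, both sides of (\ref{coc}) vanish if $n\geq0$ or $l\geq0$. The case $n=l=-1$ is the first relation in (\ref{rel}). Using the first two relations,
\begin{align*}
Y_i\beta_j&=-X_ja_i-\frac{\kappa_i}2X_jX_i\beta_i=-2X_j\theta^i_{-2},\\
2Y_j\theta^i_{-2}&=G_ja_i-\frac{\kappa_i}2X_i^2a_j-\frac{\kappa_j}2X_j^2a_i-\frac{\kappa_i\kappa_j}4X_iX_j^2\beta_i.
\end{align*}
The first line is the case $(n,l)=(-2,-1)$. The second line is symmetric in $i,j$ by (\ref{rel}), which is the case $n=l=-2$.
\end{proof}

\begin{Prop}\label{class}
All the charges of a cocycle $\theta$ have the same value $\cc$. There is a distribution $U$ on $\T_1$, unique up to an additive constant, such that
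$$\theta^i_n=L^i_nU+\cc\,\sigma^i_n\qquad(n\geq-2).$$
Each infinitesimal generator of $\Lambda$ maps $U$ to a constant. If $\theta$ is smooth, so is $U$.
\end{Prop}

We begin with a lemma. It is here that the existence of a second growth point is essential.

\begin{Lem}\label{vir}
A cocycle extends to $\Lambda$-invariant distributions $\theta^i_n$, $n\in\mathbb Z$, that satisfy (\ref{coc}) for all $i,j,n,l$.
\end{Lem}

\begin{proof}
We work in the semidirect product of the Lie algebra spanned by the $L^i_n$ with the abelian Lie algebra of distributions. Let $D^i_n=L^i_n+\theta^i_n$ for $n\geq-2$. Define recursively
$$D^i_{-n-1}=\frac1{n-1}[D^i_{-1},D^i_{-n}]=L^i_{-n-1}+\theta^i_{-n-1}\qquad(n\geq2).$$
By the Jacobi identity, $[D^i_n,D^j_l]=0$ for $i\neq j$, and $[D^i_0,D^i_n]=-nD^i_n$, for all $n,l\in\mathbb Z$.

By (V1), the element $\omega_{n,l}=[D^i_n,D^i_l]-(n-l)D^i_{n+l}$ is a distribution. Pick $j\neq i$. Since $\omega_{n,l}$ commutes with all the $D^j$'s, it is annihilated by all the $L^j$'s. By (V2), it is a constant.

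Bracketing with $D^i_0$ now gives $(n+l)\omega_{n,l}=0$. Write $\omega_n=\omega_{n,-n}$. The Jacobi identity for $D^i_1,D^i_n,D^i_{-n-1}$ gives
$$(n-1)\omega_{n+1}=(n+2)\omega_n-(2n+1)\omega_1.$$
By hypothesis $\omega_1=0$ and $\omega_2=\cc_i/2$. Hence $\omega_n=\cc_i(n^3-n)/12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
Subtracting $\cc_1\sigma$, we may assume that $\cc_1=0$. Extend $\theta$ by Lemma \ref{vir}. Let ${\mf g}_N$ and ${\mf h}_N$ be the spaces of real sections over $\widehat\Sigma$ of ${\sf T}(-{\sf z}+N{\sf x})$ and ${\sf T}(-2{\sf z}+N{\sf x})$. For $N$ large, in terms of the topological type only, they form smooth vector bundles over $\T_1$, by Riemann-Roch.

A smooth local section $\xi$ of ${\mf g}_N$ has expansions $\xi_i=-\sum_n\xi_{i,n}u^{n+1}\partial_u$, whose coefficients are smooth functions of $\hat p$. Set
$$\theta(\xi)=\sum_{i,n}\xi_{i,n}\theta^i_n,$$
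a finite sum. By (V3), the derivation $\sum\xi_{i,n}L^i_n$ annihilates $\Lambda$-invariant distributions. Take two sections $\xi,\eta$, multiply (\ref{coc}) by $\xi_{i,n}\eta_{j,l}$, and sum over all indices. Only finitely many terms are nonzero, and the left-hand side sums to zero. We get
\begin{equation}\label{char}
\theta([\xi,\eta])+\sum_i\cc_i\,\omega(\xi_i,\eta_i)=0,\qquad\omega(v,v_1)=\frac1{12}\Res_{u=0}v'''v_1,
\end{equation}
where $[\xi,\eta]$ is the bracket of vector fields on each surface.

\medskip
\emph{The charges vanish.} For any vector field $\xi$ and meromorphic function $\chi$, we have $[\xi,\chi^3\xi]=3[\chi\xi,\chi^2\xi]$. Apply (\ref{char}) to smooth families $\xi,\chi$, with $\chi$ real and holomorphic off ${\sf x}$. The terms involving $\theta$ cancel, and
$$\sum_i\cc_i\Big(\omega(\xi_i,(\chi^3\xi)_i)-3\,\omega((\chi\xi)_i,(\chi^2\xi)_i)\Big)=0$$
at every framed configuration.

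Fix one such configuration, and $j\neq1$. By Riemann-Roch, allowing poles of large order at $x_1$, we can choose $\xi$ and $\chi$ with no poles off $\{x_1,x_j\}$ and such that, in the chart at $x_j$,
$$\xi=(1+O(u^{20}))\partial_u,\qquad\chi=u^{-1}+u^4+O(u^{20}).$$
Extend them to smooth families. Only the term $i=j$ contributes to the sum. There the first residue is zero, and $\Res\chi'''\chi^2=-12+24=12$. So $-3\cc_j=0$.

\medskip
\emph{The cocycle vanishes on ${\mf h}_N$.} By (\ref{char}), $\theta$ now vanishes on brackets. Let ${\sf L}={\sf T}(-{\sf z}+N{\sf x})$, so that ${\sf L}^2\otimes{\sf T}^{-1}={\sf T}(-2{\sf z}+2N{\sf x})$. The bracket $\bigwedge^2{\mf g}_N\to{\mf h}_{2N}$ is the Wronskian, that is, the Gaussian map of ${\sf L}$ (see \cite{W}). It is onto for large $N$. Indeed, if $\delta$ is the diagonal of $\widehat\Sigma\times\widehat\Sigma$, the span of the Wronskians is the image of the restriction map
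$$H^0\big(({\sf L}\boxtimes{\sf L})(-\delta)\big)\longrightarrow H^0({\sf L}^2\otimes{\sf T}^{-1}).$$
Its cokernel embeds in $H^1(({\sf L}\boxtimes{\sf L})(-2\delta))$, which is zero for large $N$ by Serre's vanishing theorem, since ${\sf x}$ is ample.

Surjectivity passes to real sections, and it is an open condition for a map of vector bundles. So every smooth section $\eta$ of any ${\mf h}_N$ is locally a finite sum of brackets of smooth sections. Hence $\theta(\eta)=0$.

\medskip
\emph{Integration.} Fix $N$ large. By Riemann-Roch and (V3), the $L^i_n$ with $-N\leq n\leq0$ span the tangent space to $\T_1$, and the relations between them are given by ${\mf h}_{N-1}$. The $\theta^i_n$ satisfy the same relations. So on some $\T_k$ there is a $1$-form $\Theta$, with distribution coefficients and vanishing on the fibres of $\T_k\to\T_1$, such that $\Theta(L^i_n)=\theta^i_n$ for $n\geq-N$. The same argument with a larger $N$ shows that this identity holds for all $n$.

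By (\ref{coc}) with zero charges, $d\Theta(L^i_n,L^j_l)=0$ for all indices. By (V2), $\Theta$ is closed. As $\T_k$ is contractible, $\Theta=dU$ for a distribution $U$, which is smooth if $\theta$ is. Since $L^i_nU=0$ for $n\geq1$, $U$ is a distribution on $\T_1$.

If $E$ is an infinitesimal generator of $\Lambda$, then $L^i_nEU=E\theta^i_n=0$, so $EU$ is constant by (V2). Uniqueness also follows from (V2), as the $L^i_n$, $n\geq-2$, generate all the $L^i_n$.
\end{proof}

The proposition answers the question of \cite[Section 9.4]{D07}. In the notation used there, let $h$ be translation invariant and homogeneous of degree $-2$. The equation
$$(\ell_x+2V_x'(y))h(y)=(\ell_y+2V'_y(x))h(x)$$
says that $\theta_{-2}=-h/2$, $\theta_{-1}=\theta_0=0$ is a cocycle with zero charges. Then $U$ depends neither on the growth points nor on their charts. So $h(x)$ is the sum of a term $\ell_xf$, with $f$ independent of $x,y$, and of a constant linear combination of the real and imaginary parts of the $V_x'(z)$, where $z$ runs over the spectators. There are no other solutions.

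\section{Smoothness}\label{ssmooth}

We return to a commuting family, with at least three boundary spectators. By Proposition \ref{inf}, Lemma \ref{tococ} and Proposition \ref{class}, there is a distribution $U$ on $\T_1$ such that
\begin{equation}\label{hj}
X_iU=\beta_i,\qquad G_iU+a_i-\frac\cc6S_i=0.
\end{equation}
Formally, this is (\ref{null}) for $\exp U$. To justify exponentiating, and to exclude singularities on polar sets, we use that the densities in Lemma \ref{drift} are true martingales.

\begin{Prop}\label{smooth}
The distribution $U$ is smooth. For every starting configuration, the drift of $W^i$ under $\P^i$ is $\kappa_iX_iU$.
\end{Prop}

\begin{proof}
Choose a smooth function $U_0$ on $\T_1$ that behaves like $U$ under all rescalings, so that $V=U-U_0$ is a distribution on $\T$. We work with $i=1$ and drop the index. We take $\beta^0=XU_0$ in the definition of ${\mc A}$; this changes $f$ by a smooth function. Then (\ref{hj}) becomes
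$${\mc X}V=f,\qquad{\mc A}V+\frac\kappa2f^2+q=0,$$
with $q$ smooth on $\T$. In particular ${\mc A}V\in L^1_\loc$. If $\rho$ is a cutoff function, $V+{\mc G}(\rho{\mc A}V)$ is smooth where $\rho=1$, by Lemma \ref{green}(i) and hypoellipticity. So $V\in L^1_\loc$, and we fix a finite Borel version.

Take local coordinates in which ${\mc X}$ is a coordinate field, and mollify $V$. Mollification commutes with ${\mc X}$, and Friedrichs' lemma controls its commutator with ${\mc Y}$. Thus $V_\eps\to V$ and ${\mc A}V_\eps\to{\mc A}V$ in $L^1_\loc$, and ${\mc X}V_\eps\to f$ in $L^2_\loc$.

Let $O$ be a small set as in Lemma \ref{green} and (\ref{exit}), relatively compact in the coordinate patch. Let $B$ be the standard Brownian motion driving $Z$. If $Z$ starts from Lebesgue measure on $O$, its expected occupation measure up to $\zeta$ has a bounded density. So we can pass to the limit in It\^o's formula for $V_\eps$. With $\psi=\exp V$, we obtain that for a.e.\ $p\in O$, a.s., for a.e.\ $s<\zeta$,
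\begin{equation}\label{expo}
\psi(Z_s)\exp\Big(\int_0^sq(Z_u)du\Big)=\psi(p){\mc E}_s,\qquad{\mc E}_s=\exp\Big(\sqrt\kappa\int_0^sf(Z_u)dB_u-\frac\kappa2\int_0^sf(Z_u)^2du\Big).
\end{equation}
Up to the time change, ${\mc E}$ is the density process of $\P^1$ with respect to $\Q^0$. By (\ref{exit}), it is a true martingale up to time $\zeta$. Integrating (\ref{expo}) gives ${\mc G}\psi\leq C\psi<\infty$ a.e. So $\psi\in L^1_\loc(O)$, by Lemma \ref{green}(iii).

Let $O'$ be a relatively compact subset of $O$ as in Lemma \ref{green}, with exit time $\zeta'<\zeta$. For $p\in O'$, set
$$\psi_\eps(p)=\E_p\Big(\frac1\eps\int_{\zeta'}^{\zeta'+\eps}\ind_{s<\zeta}\,\psi(Z_s)\exp\Big(\int_0^sq(Z_u)du\Big)ds\Big).$$
By (\ref{expo}) and optional stopping, for a.e.\ $p$,
$$\psi_\eps(p)=\psi(p)\,\frac1\eps\int_0^\eps\P^1_p(\zeta'+v<\zeta)\,dv.$$
So $\psi_\eps\leq\psi$ and $\psi_\eps\to\psi$ a.e.\ as $\eps\to0$. By the strong Markov property at $\zeta'$ and Lemma \ref{green}(iv), $({\mc A}+q)\psi_\eps=0$ in $O'$. By dominated convergence, $\psi$ solves the same equation. So it has a smooth version $\tilde\psi\geq0$.

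Suppose that $\tilde\psi(p)=0$. Then the nonnegative local martingale $\tilde\psi(Z)\exp\int q$ started from $p$ vanishes identically. This is impossible, since $\tilde\psi>0$ a.e.\ and the occupation measure of $Z$ is absolutely continuous. Hence $V$ and $U$ are smooth.

Thus for each $i$, $\beta_i=X_iU$ outside the preimage of a null subset of $\T$. By Lemma \ref{green}(i) and the strong Markov property, the diffusion with generator ${\mc A}_i$ spends no time in such a set, whatever its starting point. So replacing $\beta_i$ by $X_iU$ does not change any of the densities in Lemma \ref{drift}.
\end{proof}

\section{Classification of commuting SLEs}\label{sclass}

We now collect the results. The surface is any compact connected bordered Riemann surface, with $m\geq2$ growth points and any number of spectators, and $\kappa_1,\dots,\kappa_m$ are any positive numbers.

\begin{Thm}\label{main}
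For an admissible family $(\P^i)$, the following assertions are equivalent.
\begin{enumerate}
\item The family is commuting.
\item For each $i$ the drift of $W^i$ is $\kappa_i\beta_i(\hat p_s)$, with $\beta_i$ smooth and covariant at $x_i$, and the infinitesimal relations (\ref{rel}) hold.
\item $\{\kappa_1,\dots,\kappa_m\}\subset\{\kappa_1,16/\kappa_1\}$, and there is a partition function $\Psi$ such that each $\P^i$ is the Girsanov transform of $\Q$ by the martingale (\ref{mart}).
\end{enumerate}
The function $\Psi$ is unique up to a constant factor, and every partition function arises in this way. So commuting families are in bijection with partition functions modulo constants.
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). Add three spectators on the boundary arc following $x_1$, and let the chains ignore them. This gives a commuting family to which Sections \ref{sL2}, \ref{sinf} and \ref{ssmooth} apply. By Propositions \ref{inf} and \ref{smooth}, its drifts are smooth and satisfy (\ref{rel}).

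A continuous drift is determined by the law of the chain, so these drifts do not depend on the added points. The map forgetting these points is a surjective submersion, and it commutes with the $L_n^i$. So the drifts descend to smooth covariant functions satisfying (\ref{rel}). Given a cell, we can place the added points outside it. So these functions describe the original laws.

(ii)$\Rightarrow$(iii). By Lemma \ref{tococ} and Proposition \ref{class}, the $\cc_{\kappa_i}$ are all equal, and there is a smooth $U$ on $\T_1$ satisfying (\ref{hj}). It has $L^i_0U=\alpha_i$ and constant derivatives along $\Lambda$. Hence $\Psi=\exp U$ is a partition function with $X_i\log\Psi=\beta_i$. The family it defines has the same drifts as the given one, hence the same laws.

(iii)$\Rightarrow$(i), and the fact that every partition function arises, follow from Proposition \ref{converse}. Finally, the laws determine the $\beta_i$, hence the cocycle, hence $\log\Psi$ up to a constant.
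\end{proof}

In particular, the weights $\Delta_j,\mu_j$ are invariants of the family. The constraint on the $\kappa_i$ holds even for curves that start from different boundary components. If the laws do not depend on the isotopy class of the marking, then by uniqueness a change of marking multiplies $\Psi$ by a constant.

For the disc with boundary spectators we recover the theorem of \cite{D07}, now without smoothness assumption. The parameters $\nu_{ij}$ and the arbitrary function $f$ that appear there are absorbed into $\Psi$ and its weights. For the disc with one interior spectator, the complex weight accounts for the two real parameters of \cite{HW}. The descriptions of solution spaces in \cite{HW,CHW} therefore cover all families that satisfy Definition \ref{def} in the corresponding geometries, with equal $\kappa_i$.

Let us comment on the hypotheses. For $m=1$, any bounded Borel function $f_1$ defines an admissible family, so at least two curves are needed. Condition (iii) of Definition \ref{def} cannot be dropped, as one sees by growing a hyperbolic geodesic of the disc from both ends.

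Nor can it be weakened to absolute continuity with respect to $\Q$. Take the disc with boundary points $x_1,x_2,z_1,\dots,z_4$ in cyclic order, and $\kappa\leq4$. Let $d(p)$ be the extremal distance between the arcs $(z_1z_2)$ and $(z_3z_4)$; it does not decrease when hulls are removed. If $d(p)\geq1$, run chordal $\SLE_\kappa$ between $x_1$ and $x_2$ from both ends. If $d(p)<1$, condition this curve on the event that $d<1$ in the component of its complement that contains the spectators. This event has positive probability, since the curve can stay close to the arc $(x_1x_2)$. Each of the two regimes is preserved by the growth. By reversibility \cite{Z08}, conditions (i), (ii) and (iv) hold, and the laws are locally absolutely continuous with respect to $\Q$. They are not equivalent to $\Q$ when $d(p)$ is slightly less than $1$, so they do not come from a partition function.

Like the theorem of \cite{D07}, Theorem \ref{main} is local in time and says nothing about collisions. It also does not determine which weights admit a positive solution of (\ref{null}) on a given surface. Already in the disc there are restrictions \cite{HW,CHW}, and for general surfaces we leave this question open.

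\end{document}
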